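\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}

\begin{document}

\title[Short proofs of the McGoff--Pavlov theorems]{Short proofs of the McGoff--Pavlov theorems on intrinsic ergodicity of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGoff and Pavlov proved that, for $d\ge2$, every nontrivial $\Z^d$ subshift with the D*-condition has a positive entropy factor with several measures of maximal entropy. They also proved that some $\Z^2$ shifts of finite type, of arbitrarily large entropy, have no such factor. We give short, self-contained proofs of both theorems. The first uses one explicit marker and the insertion of one particle. The second uses a new example defined by four local rules on five bits.
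\end{abstract}

\maketitle

\section{Introduction}

Distances in $\Z^d$ are taken in the sup norm $|\cdot|$, and $B_n=[-n,n]^d$. Subshifts are nonempty and have finite alphabets, and factors are subshift factors. A subshift is \emph{intrinsically ergodic} if it has exactly one measure of maximal entropy (MME). A subshift $X$ has Ruelle's \emph{D*-condition} if for every $n\ge0$ there is $K_n\ge n$ such that, for all $x,x'\in X$, some point of $X$ agrees with $x$ on $B_n$ and with $x'$ outside $B_{K_n}$.

Every factor of a $\Z$ subshift with specification is intrinsically ergodic \cite{Bowen}. In higher dimensions, even a strongly irreducible shift of finite type (SFT) can have several MMEs \cite{BS}. McGoff and Pavlov \cite[Theorems 1.1 and 1.2]{MP} proved the following two results.

\begin{theorem}\label{bad}
Let $d\ge2$, and let $X$ be a $\Z^d$ subshift that has the D*-condition and is not a single fixed point. Then $X$ has a factor of positive entropy that is not intrinsically ergodic.
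\end{theorem}

\begin{theorem}\label{good}
There are $\Z^2$ SFTs of arbitrarily large entropy for which every factor of positive entropy is intrinsically ergodic.
\end{theorem}

\subsection*{The known proofs}
We know of no proofs other than those in \cite{MP}. For Theorem~\ref{bad}, that paper finds a proper subsystem of positive entropy and applies Hochman's marker theorem \cite[Proposition 3.5]{Hochman} to it, in order to factor $X$ onto a Widom--Rowlinson SFT. It then proves non-uniqueness by a $d$-dimensional contour argument, following \cite{LG}. This involves a moat along each contour, a many-to-one sign flip, and a refilling of the moat. For Theorem~\ref{good}, it uses a hierarchical SFT of Hochman and the classification of its points from \cite{Hochman}, followed by entropy estimates for a family of intermediate SFTs.

\subsection*{What is new}
We prove both theorems in full, using no result of \cite{MP} or \cite{Hochman}.
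\begin{enumerate}
\item In Section~\ref{s:marker} we write down a marker: one letter on a grid, with a different letter at the origin. This replaces both the subsystem and the marker theorem. The choice of factor, the use of two coprime grids, and the idea of a background that excludes unwanted markers come from \cite{MP}.
\item In Section~\ref{s:WR} the surgery on contours is replaced by the insertion of a single particle. The only geometry left is the usual count of circuits in a plane, whatever $d$ is. This is the cluster method developed for Widom--Rowlinson models in \cite{CCK,GLM,GH}, which here reduces to finite counting. It also improves the range of parameters. In the notation below, $R\ge4r+C_d$ suffices, whereas the proof in \cite{MP} assumes $R>2^{5d+2}r^{2d}$.
\item In Section~\ref{s:SFT} we give a new SFT whose structure follows from a short induction. As in Hochman's example, its entropy comes from free labels on finite islands. In Section~\ref{s:factors} we record the contents of each island at its corner, as in \cite{MP}. Uniqueness is then the equality case of one entropy inequality.
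\end{enumerate}
Sections \ref{s:marker}--\ref{s:WR} prove Theorem~\ref{bad}. Sections \ref{s:SFT}--\ref{s:factors} are independent of them and prove Theorem~\ref{good}.

\subsection*{Background}
We use basic properties of entropy and of induced maps, the variational principle, and the following textbook facts. Every subshift has an MME, and almost every ergodic component of an MME is an MME. Every ergodic measure on a factor lifts to an ergodic measure. Finally, a finite nearest-neighbour connected subset of $\Z^2$ is surrounded by a circuit of sites outside it and adjacent to it, where the circuit may take diagonal steps \cite[Chapter 2]{Kesten}.

\section{An explicit marker}\label{s:marker}

Call a set \emph{$r$-separated} if its distinct points are at distance greater than $r$. The nonzero sites of $y\in\{-1,0,1\}^{\Z^d}$ are its \emph{particles}. For $R\ge r$, the \emph{Widom--Rowlinson SFT} $W(r,R)$ consists of those $y$ in which the set of particles is $r$-separated and particles of opposite signs are at distance greater than $R$.

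\begin{proposition}\label{onto}
If $X$ is as in Theorem~\ref{bad}, there is $r$ such that $X$ factors onto $W(r,R)$ for every $R\ge r$.
\end{proposition}

\begin{proof}
Let $V$ be $(n+K_n)$-separated. Starting from any point of $X$, we can \emph{write} arbitrary $B_n$-patterns of $X$ at the sites of $V$, changing nothing outside $V+B_{K_n}$. To do so, apply the D*-condition at the sites of $V$ one at a time and pass to the limit; no step disturbs a pattern written earlier. Put $p=K_0+1$. The case $n=0$ lets us write arbitrary letters at sites that are at least $p$ apart, changing only sites at distance less than $p$ from them.

Let $\la\ne\lb$ be letters occurring in $X$, and set
\[
q=p+1,\quad D=pq+2p,\quad m=qD,\quad t=(m+p,0,\dots,0),\quad r=4m+4p+K_m.
\]
Writing letters on $q\Z^d$ gives a $B_m$-pattern $w$ of $X$ with
\[
w(0)=\la,\qquad w(s)=\lb\quad\text{for all }s\in B_m\cap q\Z^d,\ s\ne0.
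\]
We say that $w$ \emph{occurs at $v$} in $x$ if $x(v+s)=w(s)$ for all $s\in B_m$.

Define $\phi(x)$ as follows. Put a particle at every site $v$ where $w$ occurs, with sign $+1$ if $x(v+t)=\la$ and $-1$ otherwise. Then simultaneously erase all particles that belong to a pair forbidden in $W(r,R)$. This is a sliding block code from $X$ into $W(r,R)$.

To see that it is onto, let $y\in W(r,R)$ have particle set $V$. Build $x\in X$ from any starting point in three rounds:
\begin{enumerate}
\item write $w$ at every $v\in V$;
\item for every $v\in V$, write $\la$ at $v+t$ if $y(v)=1$, and $\lb$ if $y(v)=-1$;
\item write $\la$ at every site of $p\Z^d$ outside $U=V+B_{m+2p}$.
\end{enumerate}
Each site written in round 2 or 3 is at distance at least $p$ from all sites prescribed in earlier rounds, so nothing prescribed is destroyed. Hence $\phi(x)=y$, provided that $w$ occurs at no site $u\notin V$. Suppose that it does.

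\emph{Case 1: $|u-v|\le D$ for some $v\in V$.} Put $\delta=u-v\neq0$. Comparing the two occurrences gives $w(s)=w(s+\delta)$ whenever $s,s+\delta\in B_m$. Since $|q\delta|\le m$, we get $\la=w(0)=w(\delta)=\dots=w(q\delta)=\lb$, a contradiction.

\emph{Case 2: $|u-v|>D$ for all $v\in V$.} Since $r\ge4m+4p$, the cube $u+B_m$ meets at most one of the cubes $v+B_{m+2p}$. If it meets one, it sticks out of it by more than $D-2p=pq$ layers in some coordinate direction. So, at one of its corners, $u+B_m$ has a subcube with $pq$ sites per side that is disjoint from $U$. This subcube does not contain $u$, since $m\ge pq$. By the Chinese remainder theorem, it contains a site of $p\Z^d\cap(u+q\Z^d)$. That site carries $\la$ by round 3, and carries $\lb$ because $w$ occurs at $u$. This is again a contradiction.
\end{proof}

\section{Two measures of maximal entropy}\label{s:WR}

Theorem~\ref{bad} follows at once from Proposition~\ref{onto} and the next result.

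\begin{proposition}\label{two}
Let $d\ge2$. Let $\ell>2r$ be an integer with $(\ell-2r)^d\ge32\cdot2^{2^d}$, and let $R\ge2\ell$. Then $W=W(r,R)$ has positive entropy and at least two MMEs.
\end{proposition}

\begin{proof}
The entropy is positive because positive particles can be placed on any subset of $(r+1)\Z^d$. As $y\mapsto-y$ is an automorphism of $W$, it suffices to find an MME $\mu$ with $\int y(0)\,d\mu>0$.

Call the cubes $\ell i+[0,\ell)^d$, $i\in\Z^d$, \emph{cells}. The cube $\Lambda=[0,N\ell)^d$ consists of $N^d$ cells, and those in its outermost layer are \emph{boundary cells}. Let $\Omega_N$ be the set of points of $W$ that vanish outside $\Lambda$ and have no negative particle in a boundary cell. Choose $y\in\Omega_N$ uniformly at random, and let $S$ be its set of particles.

\smallskip
\emph{Step 1: clusters.}
Join two points of $S$ if their distance is at most $R$, and call the components \emph{clusters}. A cluster is \emph{anchored} if it meets a boundary cell. Let $c(S)$ be the number of unanchored clusters. The only constraints on the signs are that each cluster has a single sign and that anchored clusters are positive. So each $r$-separated set $S\subset\Lambda$ has probability proportional to $2^{c(S)}$. Given $S$, each unanchored cluster has either sign with probability $1/2$. Therefore
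\begin{equation}\label{mag}
\E\sum_{v\in\Lambda}y(v)=\E\,\#\{\text{particles in anchored clusters}\}.
\end{equation}

\emph{Step 2: empty cells are unlikely.}
Fix a cell $Q\subset\Lambda$ and condition on $S\setminus Q=T$. There are $(\ell-2r)^d$ sites $v\in Q$ at distance greater than $r$ from the complement of $Q$. For each of them, $T\cup\{v\}$ is $r$-separated. The cube $v+B_R$ is a union of $2^d$ cubes of diameter $R$, and each of these meets at most one cluster of $T$. Hence $c(T\cup\{v\})\ge c(T)-2^d$, and
\[
\PP(S\cap Q=\varnothing\mid S\setminus Q=T)
\le\frac{2^{c(T)}}{(\ell-2r)^d\,2^{c(T)-2^d}}\le\frac1{32}.
\]
By successive conditioning, any $n$ given cells of $\Lambda$ are all empty with probability at most $32^{-n}$.

\smallskip
\emph{Step 3: percolation.}
Fix a cell $Q\subset\Lambda$. Take a two-dimensional coordinate plane of cells through $Q$, and identify it with $\Z^2$ so that $Q$ is the origin. Call a cell \emph{closed} if it lies in $\Lambda$ and is empty, and \emph{open} otherwise.

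If no infinite nearest-neighbour path of distinct open cells starts at $Q$, then $Q$ is closed or is surrounded by a circuit of closed cells, with diagonal steps allowed. A circuit of length $n$ around the origin contains one of $(1,0),\dots,(n,0)$, so there are at most $n8^n$ such circuits. The probability that there is no infinite path is thus at most
\[
\frac1{32}+\sum_{n\ge4}n\,8^n\,32^{-n}<\frac12.
\]
If there is such a path, follow it until it first meets a boundary cell. All cells visited are nonempty, and particles in adjacent cells are within distance $2\ell\le R$. So $Q$ contains a particle of an anchored cluster. Summing over $Q$ in \eqref{mag} gives
\begin{equation}\label{pos}
\frac1{|\Lambda|}\,\E\sum_{v\in\Lambda}y(v)\ge\frac1{2\ell^d}.
\end{equation}

\emph{Step 4: the limit.}
Let $\mu_N$ be the law of $y$ shifted by an independent uniform element of $\Lambda$, and let $\mu$ be a weak$^*$ limit point of $(\mu_N)$. Then $\mu$ is invariant, and $\int y(0)\,d\mu>0$ by \eqref{pos}.

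That $\mu$ is an MME is the standard argument of Misiurewicz \cite{Mis}, which we recall. Every pattern of $W$ on the union of the non-boundary cells of $\Lambda$, padded with zeros, belongs to $\Omega_N$. So $\log|\Omega_N|\ge(h(W)-o(1))|\Lambda|$. Fix $C=[0,M)^d$. Apply subadditivity of entropy to each of the $|C|$ grid tilings by translates of $C$, and average. With concavity of entropy, this gives
\[
\log|\Omega_N|=H(y|_\Lambda)
\le\frac1{|C|}\sum_{v\in\Lambda}H(y|_{v+C})+o(|\Lambda|)
\le\frac{|\Lambda|}{|C|}H(\mu_N|_C)+o(|\Lambda|),
\]
where $\mu_N|_C$ is the marginal on $C$. Thus $H(\mu|_C)/|C|\ge h(W)$ for every $M$, and so $h(\mu)=h(W)$.
\end{proof}

\section{An SFT on five bits}\label{s:SFT}

Let $Y$ be the $\Z^2$ SFT in which each site $(i,j)$ carries five bits $a,b,e,f,f'$, subject to the following rules. Addition is modulo $2$.
\begin{enumerate}
\item[(Y1)] The bit $a$ is constant on columns and $b$ is constant on rows. We write them as $a_i$ and $b_j$.
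\item[(Y2)] If $a_i=b_j=0$, then $e(i,j)=e(i-1,j-1)$. Otherwise $e(i,j)=a_ib_j$.
\item[(Y3)] $f(i+1,j)=f(i,j)+e(i,j)$ and $f'(i,j+1)=f'(i,j)+e(i,j)$.
\item[(Y4)] If $e(i,j)=1$, then $a_{i+1}=f(i,j)$ and $b_{j+1}=f'(i,j)$.
\end{enumerate}
By (Y1)--(Y3), a square pattern is determined by its bottom row and left column. Hence $h(Y)=0$.

Call $(i,j)$ a \emph{mark} if $a_i=b_j=1$. Our example is the SFT $X_k$ obtained from $Y$ by giving each mark an arbitrary label in $\{1,\dots,k\}$. Let $\pi:X_k\to Y$ be the map that forgets the labels.

Call a sequence in $\{0,1\}^{\Z}$ \emph{proper} if it has infinitely many $1$s in both directions. It is then a concatenation of \emph{blocks} $10^g$, and we call $g\ge0$ the \emph{gap} of the block. A \emph{ruler sequence} is a proper sequence satisfying the following condition for every $n\ge0$:
\begin{enumerate}
\item[$(A_n)$] The blocks with gap at least $n$ alternate between having gap equal to $n$ and gap greater than $n$.
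\end{enumerate}
If $(A_0),\dots,(A_{n-1})$ hold, then exactly every $2^n$-th block has gap at least $n$.

\begin{lemma}\label{structure}
A pair $(a,b)$ of proper sequences extends to a point of $Y$ if and only if both are ruler sequences. The extension is then unique.
\end{lemma}

\begin{proof}
Let $\alpha(i)=\min\{s\ge0:a_{i-s}=1\}$, and define $\beta(j)$ likewise from $b$. By induction on $\min(\alpha(i),\beta(j))$, rule (Y2) says precisely that
\[
e(i,j)=1\iff\alpha(i)=\beta(j).
\]
Consider a row $j$ with $\beta(j)=n$. It has one site $(i,j)$ with $e=1$ in each block of $a$ with gap at least $n$, and no others. At this site, $a_{i+1}=1$ exactly when the gap equals $n$. By (Y3), the bit $f$ alternates along these sites. So $f$ can be chosen on this row to satisfy (Y3) and (Y4) if and only if $a$ satisfies $(A_n)$. Likewise, $f'$ can be chosen on a column with $\alpha(i)=n$ if and only if $b$ satisfies $(A_n)$.

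Suppose that $(a,b)$ extends, and that both sequences satisfy $(A_s)$ for all $s<n$. Both then have a gap of at least $n$, so $\alpha$ and $\beta$ both take the value $n$. Hence both sequences satisfy $(A_n)$. By induction they are ruler sequences.

Conversely, if $a$ and $b$ are ruler sequences, then $f$ and $f'$ can be chosen on all rows and columns. The choice is unique, because every row and every column contains a site with $e=1$.
\end{proof}

\begin{lemma}\label{unique}
There is exactly one invariant probability measure $\nu$ on $Y$ under which almost every point has a mark. Under $\nu$, both $a$ and $b$ are almost surely ruler sequences, and the origin is a mark with probability $1/4$.
\end{lemma}

\begin{proof}
Take a ruler sequence with a $1$ at the origin, and let $(g_t)_{t\in\Z}$ be its gaps, with block $0$ starting at the origin. The sets $\{t:g_t\ge n\}$ are nested cosets of $2^n\Z$ with empty intersection. Thus $g_t=v_2(\xi+t)$ for a unique $2$-adic integer $\xi\notin\Z$, where $v_2$ is the $2$-adic valuation. Every such $\xi$ arises.

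The shift on ruler sequences is therefore the tower of height $1+v_2(\xi)$ over the odometer $\xi\mapsto\xi+1$, with the orbit $\Z$ removed. The only invariant probability measure of the odometer is Haar measure, and the mean height is $\sum_{n\ge0}2^{-n}=2$. So the ruler sequences carry exactly one invariant probability measure $\lambda$, and it gives the symbol $1$ probability $1/2$. By Lemma~\ref{structure}, $\lambda\times\lambda$ defines an invariant measure $\nu$ on $Y$ with the stated properties.

Now let $\nu'$ be any invariant probability measure under which almost every point has a mark. By Poincar\'e recurrence, $a$ and $b$ are almost surely proper. By Lemma~\ref{structure}, they are ruler sequences and determine the point, and so each has law $\lambda$. For a Borel set $B$, the measure $A\mapsto\nu'(a\in A,\ b\in B)$ is shift-invariant, since the horizontal shift fixes $b$. It therefore equals $\lambda(B)\lambda$. So $(a,b)$ has law $\lambda\times\lambda$, and $\nu'=\nu$.
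\end{proof}

\section{Proof of Theorem \ref{good}}\label{s:factors}

By Lemma~\ref{unique}, for every $N$ some $N\times N$ pattern of $Y$ has at least $N^2/4$ marks. Hence $h(X_k)\ge\frac14\log k$, which tends to infinity with $k$.

Let $\phi:X_k\to Z$ be a factor map with $h(Z)>0$. Choose $\rho$ so that $\phi(x)(v)$ depends only on $x|_{v+B_\rho}$. Call a stationary random pair $(y,z)$ \emph{admissible} if $y$ has law $\nu$ and $z\in\phi(\pi^{-1}y)$ almost surely. We write $h(\cdot)$ also for the entropy of a stationary process.

Every ergodic MME of $Z$ is the law of $z$ in an admissible pair. Indeed, lift it to an ergodic process $x$ in $X_k$, and put $y=\pi(x)$ and $z=\phi(x)$. By ergodicity, $y$ has a mark with probability $0$ or $1$. In the first case $x=y$, so $h(z)\le h(Y)=0$, a contradiction. Thus $y$ has law $\nu$ by Lemma~\ref{unique}. It now suffices to show that, in law, just one admissible pair maximizes $h(z)$.

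\smallskip
\emph{Islands.}
Let $y\in Y$ come from ruler sequences $a,b$. Let $I(a)$ be the set of integers within distance $\rho$ of a $1$ of $a$. Every $2^{2\rho+1}$-th block has gap greater than $2\rho$, so the maximal intervals of $I(a)$ have length bounded in terms of $\rho$. The same holds for $I(b)$. An \emph{island} is the product of a maximal interval of $I(a)$ and a maximal interval of $I(b)$.

The islands are disjoint rectangles of bounded size. For each mark $u$, the square $u+B_\rho$ lies in the island containing $u$. So if $x\in\pi^{-1}y$ and $z=\phi(x)$, the restriction of $z$ to an island depends only on $y$ and the labels in that island. Outside the islands, $z$ depends only on $y$.

If $v$ is the lower left corner of an island, let $\zeta_v$ be the pattern of $z$ on that island, translated to the origin. Put $\zeta_v=*$ at all other sites. Then $\zeta$ has a finite alphabet, and $(y,z)\leftrightarrow(y,\zeta)$ is an invertible, measurable, shift-commuting recoding. Let $F_v(y)$ be the set of possible values of $\zeta_v$ given $y$. The labels in different islands can be chosen independently, so the possible values of $\zeta$ given $y$ form the full product $\prod_vF_v(y)$.

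\smallskip
\emph{The entropy inequality.}
Let $\prec$ be the lexicographic order on $\Z^2$. Every admissible pair satisfies
\begin{equation}\label{ineq}
h(z)=h(y,z)=h(y,\zeta)=H\bigl(\zeta_0\mid y,(\zeta_u)_{u\prec0}\bigr)\le\E\log|F_0(y)|.
\end{equation}
The first equality holds because $h(y)=0$. The third is the usual formula for entropy in terms of the past. To verify it, apply the chain rule on a large square $\Lambda$:
\[
H(y|_\Lambda,\zeta|_\Lambda)=H(y|_\Lambda)+\sum_{v\in\Lambda}H\bigl(\zeta_v\mid y|_\Lambda,(\zeta_u)_{u\in\Lambda,\,u\prec v}\bigr).
\]
The first term is $o(|\Lambda|)$. The summands are bounded, and by stationarity and martingale convergence they tend to the conditional entropy in \eqref{ineq} as the distance from $v$ to the complement of $\Lambda$ grows.

The right side of \eqref{ineq} is the same for all admissible pairs. Equality holds exactly when $\zeta_0$ is uniform on $F_0(y)$ given $y$ and $(\zeta_u)_{u\prec0}$. By stationarity the same then holds at every site. Listing any finite set of sites in lexicographic order, we see that equality holds exactly when, given $y$, the $\zeta_v$ are independent and uniform on the sets $F_v(y)$.

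This prescription determines the law of $(y,z)$. It does give an admissible pair, because every element of $\prod_vF_v(y)$ is possible. So exactly one admissible law maximizes $h(z)$. Hence $Z$ has exactly one ergodic MME, and therefore exactly one MME. \qed

\end{document}
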